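\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Popular Triangles over Quasirandom Groups without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $D$-quasirandom group and let $A\subset G\times G$ have density $\alpha$.
We show that $O(\epsilon^{-6})$ shifts of the set of side lengths whose triangles have density more than $\alpha^4-\epsilon$ in $A$ cover $G$, once $D$ exceeds a constant depending on $\alpha$ times $\epsilon^{-8}$.
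We also show that triangles of almost every side length have density at least $c\alpha^{15}$ as soon as $D\ge\exp(C\log^5(2/\alpha))$.
The second result comes from a triangle removal theorem, with polynomial bounds, for families of triangles that do not concentrate on boxes.
\end{abstract}

\maketitle

\section{Introduction}

Gowers~\cite{Gow08} discovered that the equation $xyz=1$ has about the expected number of solutions in any three large subsets of a finite group $G$, provided $G$ is \define{$D$-quasirandom} for a large $D$.
This means that every non-trivial complex representation of $G$ has dimension at least $D$.
Bergelson and Tao~\cite{BT14} went on to study multiple recurrence in such groups.
Our subject is the triangles $\{(x,y),(x,gy),(gx,gy)\}$, also known as BMZ corners, contained in a set $A\subset G\times G$.
Those of side length $g$ have density
\[
\tau_A(g)=\frac{|A\cap(1,g)^{-1}A\cap(g,g)^{-1}A|}{|G|^2}.
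\]

Call a subset of $G$ \define{$K$-syndetic} if $G$ is covered by at most $K$ of its right shifts, and also by at most $K$ of its left shifts.
Exchanging the coordinates of $A$ turns $\tau_A(g)$ into $\tau_A(g^{-1})$, so neither the side of the shifts nor the order of the coordinates matters in the results we quote.

Bergelson, Robertson and Zorin-Kranich~\cite{BRZ} proved that, when $A$ has density at least $\alpha$, the set
\begin{equation}
\label{eqn:popular}
\{g\in G:\tau_A(g)>\alpha^4-\epsilon\}
\end{equation}
is $K$-syndetic for some $K$ independent of $G$ and $A$.
They require $G$ to be a sufficiently quasirandom member of a fixed class with the quasirandom ultraproduct property, such as the finite simple groups.
Their proof is ergodic and gives no values for $D$ or $K$.
Austin removed the restriction on the class and obtained bounds from the weak regularity lemma.

\begin{theorem}[{\cite[Theorems C and D]{Aus16}}]
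\label{thm:austin}
There is an absolute constant $C$ with the following property.
Let $0<\epsilon<1/2$, let $G$ be $D$-quasirandom and let $A\subset G\times G$ have density $\alpha$.
If $D\ge\exp(\epsilon^{-C})$ then \eqref{eqn:popular} has density at least $1-\epsilon$.
If $D\ge\exp\exp(\epsilon^{-C})$ then it is $\exp(\epsilon^{-C})$-syndetic.
\end{theorem}

Austin raised the possibility that $D$ could be polynomial in $1/\epsilon$ in the first assertion.
Our first result confirms this for each fixed $\alpha$.
It does the same for the second assertion, with a polynomial value of $K$ that does not depend on $\alpha$.

\begin{theorem}
\label{thm:sharp}
Let $0<\alpha,\epsilon\le1$ and let $G$ be a finite $D$-quasirandom group with
\[
D\ge(16/\epsilon)^8e^{30/\alpha^3}.
\]
For every $A\subset G\times G$ with $|A|\ge\alpha|G|^2$ the set \eqref{eqn:popular} is $(16/\epsilon)^6$-syndetic and has density at least $1-16\epsilon^{-1}D^{-1/8}$.
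\end{theorem}

The set \eqref{eqn:popular} is all of $G$ when $\alpha^4<\epsilon$, so $D=\exp(O(\epsilon^{-3/4}))$ serves for all $\alpha$ at once.
Even in this uniform form, one exponential is removed from each of $D$ and $K$ in the second assertion of Theorem~\ref{thm:austin}.
A power of $1/\epsilon$ is the correct size for $K$, since Proposition~\ref{prop:lower} gives examples with $K\ge\epsilon^{-1/4}$.

Both theorems above concern densities that are at least a negative power of $\log D$.
Much sparser sets are known to contain \emph{some} non-trivial triangle.
Building on the work of Kelley and Meka~\cite{KM23}, Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} proved quasipolynomial bounds for corners in abelian groups.
By an argument of Fox recorded there, density $\exp(-c(\log|G|)^{1/1200})$ suffices in every finite group, and an earlier version of \cite{JLLOS} also treats quasirandom groups directly.
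These arguments find triangles in a small part of $G\times G$, and do not give a density of triangles that is polynomial in $\alpha$.
Our main result gives such a density in a quasipolynomial range.

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds.
Let $0<\alpha\le1$ and let $G$ be a finite $D$-quasirandom group with
\[
D\ge\exp\big(C\log^5(2/\alpha)\big).
\]
For every $A\subset G\times G$ with $|A|\ge\alpha|G|^2$ the set
$\{g\in G:\tau_A(g)\ge c\alpha^{15}\}$
is $C\alpha^{-90}$-syndetic and has density at least $1-D^{-1/9}$.
\end{theorem}

For $G=\mathrm{SL}(2,\mathbb{F}_p)$, which is $(p-1)/2$-quasirandom, this extends the range in which triangles have polynomial density from $\alpha\ge(\log|G|)^{-c}$ to $\alpha\ge2\exp(-c(\log|G|)^{1/5})$.
We have not been able to keep the exponent $4$ throughout the larger range, nor to make $D$ polynomial in $1/\alpha$.

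Theorem~\ref{thm:main} rests on a statement about tripartite graphs.
Below, $\E$ and $\Prob$ denote the uniform average and the uniform probability on a finite set, and a \define{box} is a product of three sets.

\begin{theorem}
\label{thm:removal}
There are absolute constants $c,C>0$ such that the following holds.
Let $X,Y,Z$ be finite sets, let $\Lambda\ge2$, and let $\mu:X\times Y\times Z\to[0,\infty)$ have average $1$.
Suppose that the marginals $\E_x\mu$, $\E_y\mu$ and $\E_z\mu$ are bounded by $\Lambda$, and that
\[
\E\,\mu1_B\le\Lambda\Prob(B)+\exp(-C\log^5\Lambda)
\]
for every box $B$.
Then the set of $(x,y,z)$ at which all three marginals are positive has density at least $c\Lambda^{-15}$.
\end{theorem}

Without the hypothesis on boxes this would be a polynomial bound in the triangle removal lemma, which Behrend's construction rules out.
A lower bound of the form $\exp(-O(\log^3\Lambda))$, under a two-sided hypothesis on boxes, was announced by Jaber, Lovett and Ostuni in a preprint~\cite{JLO24} that they later retracted.
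Kelley and Lyu~\cite{KL25}, improving on Kelley, Lovett and Meka~\cite{KLM24}, obtain quasipolynomial bounds for distributions that do not concentrate on products of a set of pairs with a set of points.
The distributions arising from $A\subset G\times G$ do concentrate on such sets, because two coordinates determine the third.

The obstacle to a polynomial bound is that the marginals of $\mu$ may become very sparse on a small box.
We therefore shrink only two of the three coordinates and handle the third by an $L^2$ weight.
We then use the triangles found in many boxes to assemble a new function $\mu'$, rather than counting them.
The marginals of $\mu'$ are at most a constant multiple of those of $\mu$, and $\mu'$ is controlled on a larger class of sets than boxes.
After three rounds this class contains the set of all triangles.

Several ingredients are taken from earlier work.
Sifting and spectral positivity are due to Kelley and Meka~\cite{KM23} and were carried over to graphs in \cite{KLM24}.
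Our way of penalizing small boxes is close to the notion of spreadness in \cite{KL25}, and decompositions into regular pieces of this kind appear in \cite{AFKLM}.
Asymmetric sifting relative to a sparse majorant was introduced in \cite{JLLOS}, from which we take the device of raising to a high power before discarding a sparse factor.
The replacement of sparse factors one at a time follows the densification method of Conlon, Fox and Zhao~\cite{CFZ14}.

Passing from the average of $\tau_A$ to its individual values costs only a polynomial amount of quasirandomness, and this is so for any number of commuting actions.
A \define{correlation of order $d$} on $G$ is a function
\begin{equation}
\label{eqn:correlation}
\theta(g)=\int f_0\prod_{i=1}^df_i\circ(T_1^g\cdots T_i^g),
\end{equation}
where $T_1,\dots,T_d$ are commuting measure-preserving left actions of $G$ on a probability space and the $f_i$ are measurable with values in $[-1,1]$.

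\begin{theorem}
\label{thm:mixing}
Let $d\ge1$ and $0<\epsilon\le1$, and let $G$ be a finite $D$-quasirandom group with $D\ge(8/\epsilon)^{2^{d+1}}$.
Every correlation $\theta$ of order $d$ satisfies $\E|\theta-\E\theta|\le\epsilon$, and the set $\{g:|\theta(g)-\E\theta|\le\epsilon\}$ is $(8/\epsilon)^{2^{d+1}-2}$-syndetic.
\end{theorem}

Zorin-Kranich~\cite{Zor15} proved a qualitative form of the first conclusion for the coordinate actions on $G^d$.
The main point here is the second conclusion.

Section~\ref{sec:weights} fixes terminology, and Section~\ref{sec:fourth} contains the inequality behind Theorem~\ref{thm:sharp}.
The proof of Theorem~\ref{thm:removal} occupies Sections~\ref{sec:sifting} and~\ref{sec:densification}, and that of Theorem~\ref{thm:mixing} is in Section~\ref{sec:mixing}.
We return to triangles in groups in Section~\ref{sec:combinatorics}.
An appendix proves the form of spectral positivity that we use.

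\section{Weights and tests}
\label{sec:weights}

Fix non-empty finite sets $X,Y,Z$.
A \define{weight} is a function $\mu:X\times Y\times Z\to[0,\infty)$.
Its marginals are written $\mu_1=\E_x\mu$, $\mu_2=\E_y\mu$ and $\mu_3=\E_z\mu$.

\begin{definition}
Let $J\subset\{1,2,3\}$.
A \define{$J$-test} is a function
\[
\psi(x,y,z)=\psi_1(y,z)\psi_2(x,z)\psi_3(x,y)
\]
in which every $\psi_j$ has values in $[0,1]$ and, for $j\notin J$, the factor $\psi_j$ is a product of two $[0,1]$-valued functions of one variable.
A weight $\mu$ is \define{$(\Lambda,\delta,J)$ dominated} if $\E\,\mu\psi\le\Lambda\E\psi+\delta$ for every $J$-test $\psi$.
\end{definition}

Products of $J$-tests are $J$-tests, and a weight that lies below a dominated weight is dominated with the same parameters.
Every $\emptyset$-test is a convex combination of indicator functions of boxes, so for $J=\emptyset$ it is enough to check domination on boxes.

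\section{The fourth power bound}
\label{sec:fourth}

In \cite{BRZ,Aus16} the exponent $4$ comes from Chu's inequality~\cite{Chu11} for products of conditional expectations.
We replace the conditional expectations by explicit averages, and their reciprocals by exponentials.
A pseudorandom weight can be tested against the resulting power series term by term, much as it is tested against polynomials in dual functions in \cite{GT08}.

\begin{proposition}
\label{prop:fourth}
Let $0<\alpha\le1$ and let $\nu$ be a weight with $|\E(\nu-1)\psi|\le\delta$ for all $\emptyset$-tests $\psi$.
Let $\mu$ be a weight with $\E\mu=1$ and $\alpha\mu\le\nu$, and suppose that the functions $F_i=\alpha\mu_i$ are bounded by $1$.
Then
\[
\E\,F_1F_2F_3\ge\alpha^4-\delta e^{15/\alpha^3}.
\]
\end{proposition}
\begin{proof}
Define, in this order,
\begin{align*}
\Phi_3(x,y)&=\alpha^{-3}\E_zF_1F_2, & \Psi_3&=e^{1-\Phi_3},\\
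\Phi_2(x,z)&=\alpha^{-2}\E_yF_1\Psi_3, & \Psi_2&=e^{1-\Phi_2},\\
\Phi_1(y,z)&=\alpha^{-1}\E_x\Psi_2\Psi_3, & \Psi_1&=e^{1-\Phi_1}.
\end{align*}
Put $\Phi=\Phi_1+\Phi_2+\Phi_3$ and $\tau=\E\,F_1F_2F_3$.
Since $se^{1-s}\le1$ we have $\Phi_i\Psi_i\le1$.
Hence
\[
\E\,\mu\Phi_3=\alpha^{-4}\tau,\qquad
\E\,\mu\Phi_2=\E\,\Phi_3\Psi_3\le1,\qquad
\E\,\mu\Phi_1=\E\,\Phi_2\Psi_2\le1,\qquad
\E\,e^{3-\Phi}=\alpha\E\,\Phi_1\Psi_1\le\alpha.
\]
The first three relations and the inequality $e^s\ge1+s$ give
\[
\E\,\nu e^{3-\Phi}\ge\alpha\E\,\mu e^{3-\Phi}\ge\alpha\E\,\mu(4-\Phi)\ge\alpha(2-\alpha^{-4}\tau).
\]
On the other hand, $\Phi$ is a non-negative linear combination of $\emptyset$-tests whose coefficients sum to
$H=\alpha^{-3}+e\alpha^{-2}+e^2\alpha^{-1}\le12\alpha^{-3}$.
Thus $|\E(\nu-1)\Phi^j|\le\delta H^j$ for all $j\ge0$.
Summing the exponential series yields $\E\,\nu e^{3-\Phi}\le\alpha+\delta e^{3+H}$.
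Comparing the two estimates gives $\tau\ge\alpha^4-\alpha^3\delta e^{3+H}$.
\end{proof}

\section{Sifting}
\label{sec:sifting}

Throughout this section $\mu$ is a $(\Lambda,\delta,J)$ dominated weight and
\begin{equation}
\label{eqn:standing}
\Lambda\ge2,\qquad 0<\delta\le\exp(-C_0\log^5\Lambda),\qquad \E\mu\ge1,\qquad \mu_1,\mu_2,\mu_3\le\Lambda,
\end{equation}
where $C_0$ is a large absolute constant.
Let $k$ be the least even integer with $2^k\ge1000\Lambda^2$, and put
\[
n=100(k+1),\qquad r=1000nk,\qquad \gamma=\frac1{2r},\qquad R=(2\Lambda)^{2r+1}.
\]
Then $r\log R=O(\log^5\Lambda)$.
A non-negative quantity is \define{negligible} if it is at most $\delta^{1/4}R^{O(r)}$ with an absolute implied constant.
We write $\zeta$ for a negligible quantity, which may change from one occurrence to the next.
Only finitely many implied constants arise, so we can choose $C_0$ to make every negligible quantity below smaller than $10^{-3}$.

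We first choose a box.
Give the real functions on $X$ the inner product $\ip{a}{b}=\E_xab$ and the associated norm.
For non-empty $V\subset Y$ and $W\subset Z$ put
\[
u_{V,W}(x)=\E_{y\in V,z\in W}\,\mu(x,y,z),\qquad \beta=\frac{|V||W|}{|Y||Z|}.
\]
Among the pairs with $\beta\ge\delta^{1/2}$, fix one that maximizes $\beta^\gamma\|u_{V,W}\|$.
Write $u=u_{V,W}$ and $S=\|u\|^2$.
Since $u\le\Lambda/\beta$, the function $(\beta/\Lambda)u1_V1_W$ is an $\emptyset$-test, and domination gives
\[
\|u\|^2\le\Lambda\E u+\delta\Lambda\beta^{-2}\le\Lambda\|u\|+\Lambda.
\]
Thus $\|u\|\le2\Lambda$.
Comparison with the pair $(Y,Z)$ shows that $\beta^\gamma\|u\|\ge1$, so
\[
S\ge1,\qquad \E(1+u)\le2S,\qquad \Lambda/\beta\le R.
\]

For the rest of the section $y$ ranges over $V$ and $z$ over $W$, and averages and probabilities are normalized accordingly.
Put $\omega=\delta^{1/4}R^{1/2}$.
Since $\omega R$ is negligible, $\omega\le1/R$.
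If $V'\subset V$ and $W'\subset W$ satisfy $\Prob(V'),\Prob(W')\ge\omega$, then the pair $(V',W')$ was a candidate in the maximization, so
\begin{equation}
\label{eqn:spread}
\|u_{V',W'}\|\le\sqrt S\,\big(\Prob(V')\Prob(W')\big)^{-\gamma}.
\end{equation}
Define
\[
f(x,z)=\E_y\mu,\qquad h(x,y)=\E_z\mu,\qquad q(y,z)=\E_x\,u1_{\{u\le2\Lambda\}}\mu,
\]
and write $f_z=f(\cdot,z)$ and $h_y=h(\cdot,y)$.
We have $\E_zf_z=\E_yh_y=u$.
The functions $u,f,h$ are bounded by $R$, and $q\le2\Lambda^2\le R$.
Each of the next three lemmas has a mirror image, with the same proof, in which $(V,h)$ and $(W,f)$ change places, as do the indices $3$ and $2$.

Call a function of two variables \define{$H$-rectangular} if it is $H$ times a convex combination of products of $[0,1]$-valued functions of one variable.
The product of an $H$-rectangular and an $H'$-rectangular function is $HH'$-rectangular.

\begin{lemma}
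\label{lem:discard}
Let $\Phi:X\times W\to[0,H]$.
If $\Phi$ is $H$-rectangular, or if $2\in J$, then
$\E f\Phi\le\Lambda\E\Phi+\delta RH$.
\end{lemma}
\begin{proof}
In either case $\Phi/H$, regarded as a function on $X\times V\times W$ and extended by zero, is a convex combination of $J$-tests.
Apply domination and multiply by $H/\beta$.
\end{proof}

Taking $\Phi=1_{\{u>2\Lambda\}}$ shows that $\Prob(u>2\Lambda)\le\delta R$.
Consequently
\begin{equation}
\label{eqn:massq}
\E q=\E\,u^21_{\{u\le2\Lambda\}}\ge S-\zeta.
\end{equation}

\begin{lemma}
\label{lem:moments}
The following estimates hold.
\begin{enumerate}
\item $\ip{f_z}{u}\ge(1-\gamma)S$ for every $z\in W$.
\item $\E_z\ip{f_z}{p}^r\le2(\sqrt S\|p\|)^r+\zeta$ for every $p:X\to[0,R]$.
\item $\E_y(\E_{z\in W'}q)^r\le2S^r\Prob(W')^{-1/2}+\zeta$ for every $W'\subset W$ with $\Prob(W')\ge\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
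The first estimate is trivial if $|W|=1$.
Otherwise put $s=1/|W|$ and $W'=W\setminus\{z\}$.
By \eqref{eqn:spread},
\[
S-s\ip{f_z}{u}=(1-s)\ip{u_{V,W'}}{u}\le S(1-s)^{1-\gamma}\le S-s(1-\gamma)S,
\]
which gives (1).

Next suppose that a function $\xi$ with values in $[0,R^2]$ has average at most $a\Prob(U)^{-\gamma}$ on every set $U$ with $\Prob(U)\ge\omega$.
Taking $U=\{\xi>s\}$ shows that $\Prob(\xi>s)\le\omega+\min\{1,(a/s)^{2r}\}$ for $s>0$.
Integrating against $rs^{r-1}\,\mathrm{d}s$ over $[0,R^2]$ gives $\E\xi^r\le2a^r+\omega R^{2r}$.
By \eqref{eqn:spread} this applies to $\xi(z)=\ip{f_z}{p}$ with $a=\sqrt S\|p\|$, which proves (2).
Since $\E_{V'\times W'}q\le\ip{u}{u_{V',W'}}$, it also applies to $\xi(y)=\E_{z\in W'}q$ with $a=S\Prob(W')^{-\gamma}$, which proves (3).
\end{proof}

The next lemma is the sifting step.
The common neighborhoods that occur in its proof are too small for \eqref{eqn:spread} to be useful, so we compare high moments on them with high moments on all of $W$.

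\begin{lemma}
\label{lem:sifting}
We have $\E_{z,z'}\ip{f_z}{f_{z'}}^n\le(1.01S)^n$.
\end{lemma}
\begin{proof}
Put $a_j=\E_{z,z'}\ip{f_z}{f_{z'}}^j$.
Then $a_1=S$ and $a_j\ge S^j\ge1$.
It suffices to show that $a_{j+1}\le1.01Sa_j$ for $1\le j<n$.
For $I=(x_1,\dots,x_j)\in X^j$ define
\[
F_I(z)=\prod_{i=1}^jf(x_i,z),\qquad \phi_I=\E_zF_I(z),\qquad p_I=\phi_I^{-1}\E_zF_I(z)f_z,
\]
with $p_I=0$ if $\phi_I=0$.
Then $0\le p_I\le R$, and expanding the powers gives
\[
a_j=\E_I\phi_I^2,\qquad a_{j+1}=\E_I\phi_I^2\|p_I\|^2.
\]

Let $\mathcal B$ be the set of $I$ for which $\E_z(F_I(z)-\Lambda^j)\ip{f_z}{p_I}^r>1/2$.
Consider
\[
\Psi(I,z)=1_{\mathcal B}(I)\ip{f_z}{p_I}^r
=\E_{x_1',\dots,x_r'}\Big(1_{\mathcal B}(I)\prod_{s=1}^rp_I(x_s')\Big)\Big(\prod_{s=1}^rf(x_s',z)\Big).
\]
If all coordinates of $I$ other than $x_i$ are fixed, then $\Psi(I,z)\prod_{l>i}f(x_l,z)$ is an $R^{2r+n}$-rectangular function of $(x_i,z)$.
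Applying Lemma~\ref{lem:discard} for $i=1,\dots,j$ in turn gives
$\E_{I,z}F_I\Psi\le\Lambda^j\E_{I,z}\Psi+\zeta$.
By the definition of $\mathcal B$, it follows that $\Prob(\mathcal B)$ is negligible.

Suppose that $I\notin\mathcal B$ and $\|p_I\|^2>S$.
The mean of $\ip{f_z}{p_I}$ with respect to the probability density $F_I/\phi_I$ is $\|p_I\|^2$.
Jensen's inequality and Lemma~\ref{lem:moments}(2) therefore give
\[
\phi_I\|p_I\|^{2r}\le\E_zF_I(z)\ip{f_z}{p_I}^r
\le2\Lambda^n(\sqrt S\|p_I\|)^r+\zeta+\tfrac12
\le3\Lambda^n(\sqrt S\|p_I\|)^r.
\]
Since $(3\Lambda^n)^{2/r}\le2^{2nk/r}<1.002$, we obtain
\[
\phi_I^2\|p_I\|^2\le1.002S\phi_I^{2-2/r}\le1.002S(\phi_I^2+1/r),
\]
the last step being Young's inequality.
The resulting bound is also true when $\|p_I\|^2\le S$.
For $I\in\mathcal B$ we use $\phi_I^2\|p_I\|^2\le R^{2n}$.
Averaging over $I$ yields $a_{j+1}\le1.002S(a_j+1/r)+\zeta\le1.01Sa_j$.
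\end{proof}

Lemmas~\ref{lem:moments}(1) and~\ref{lem:sifting} and their mirror images allow us to apply Lemma~\ref{lem:positivity} to the vectors $f_z/\sqrt S$, $h_y/\sqrt S$ and $u/\sqrt S$.
Writing $\Delta(y,z)=\ip{h_y}{f_z}$, we conclude that
\begin{equation}
\label{eqn:codegree}
\Prob(\Delta<S/2)\le2^{-k}.
\end{equation}
We also need upper bounds for the other two codegrees, which we normalize as
\[
Q(x,z)=\frac{\E_y\,hq}{(1+u(x))S},\qquad Q'(x,y)=\frac{\E_z\,fq}{(1+u(x))S}.
\]

\begin{lemma}
\label{lem:upper}
We have $\E\,f(1+u)Q1_{\{Q>4\}}\le S/20$ and $\E\,h(1+u)Q'1_{\{Q'>4\}}\le S/20$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat $Q$.
Note that $Q\le2\Lambda^2$.
Put $\kappa=(2\Lambda^2)^{-k}$, so that $\kappa\ge2^{-k^2}\ge1/R\ge\omega$.
Let
\[
W_x=\{z:Q(x,z)>2\},\qquad X_0=\{x:\Prob(W_x)\ge\kappa\}.
\]
Define $\xi(x,y)=S^{-1}\E_{z\in W_x}q(y,z)$ for $x\in X_0$, and $\xi(x,y)=0$ otherwise.
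Writing $\xi$ as an average over all $z\in W$ shows that it is $R^2$-rectangular.

For $x\in X_0$, the definition of $W_x$ and H\"older's inequality give
\[
2(1+u(x))<\E_yh\xi\le u(x)^{1-1/r}(\E_yh\xi^r)^{1/r},
\]
so $\E_yh\xi^r\ge2^r$.
Also $\E_y\xi^r\le2\kappa^{-1/2}+\zeta$ by Lemma~\ref{lem:moments}(3).
The mirror image of Lemma~\ref{lem:discard} now yields
\[
2^r\Prob(X_0)\le\E\,h\xi^r\le2\Lambda\kappa^{-1/2}\Prob(X_0)+\zeta.
\]
As $2\Lambda\kappa^{-1/2}\le2^{k+k^2}\le2^{r-1}$, the probability of $X_0$ is negligible.

For $x\notin X_0$ we have $\E_zQ^k\le2^k+1$.
Therefore $\E(1+u)Q^k\le2(2^k+1)S+\zeta$.
The function $(1+u)Q^k$ is $R^{2k+2}$-rectangular, so Lemma~\ref{lem:discard} gives $\E\,f(1+u)Q^k\le4\Lambda2^kS$.
Finally $Q1_{\{Q>4\}}\le4^{1-k}Q^k$, and $16\Lambda2^{-k}\le1/20$.
\end{proof}

\section{Densification}
\label{sec:densification}

We can now exchange a piece $\sigma$ of $\mu$ for a weight $\rho$ that is controlled on a larger class of tests.

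\begin{proposition}
\label{prop:piece}
Let $\mu$ be a $(\Lambda,\delta,J)$ dominated weight satisfying \eqref{eqn:standing}.
There are weights $\sigma$ and $\rho$ on $X\times Y\times Z$ such that
\begin{enumerate}
\item $\sigma\le\mu$, with equality at some point where $\mu>0$;
\item $\rho_i\le8\sigma_i$ for $i=1,2,3$;
\item $\E\rho\ge\frac14\E\sigma$;
\item $\E\,\rho\psi\le2\Lambda^2\E\,\sigma_1\psi+\delta^{1/2}\E\sigma$ for every $(J\cup\{1\})$-test $\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
We keep the notation of Section~\ref{sec:sifting}.
On $X\times V\times W$ let $t=fhq/\Delta$ at the points where $\Delta\ge S/2$, $Q\le4$ and $Q'\le4$, and let $t=0$ elsewhere.
Thus $t\le2fhq/S$.
Put $\sigma=\eta(1+u)\mu$ and $\rho=\eta t$ on this box and extend both by zero, where $\eta>0$ is the largest number for which $\sigma\le\mu$.
Then (1) holds.
The other assertions are homogeneous, so we may check them for $(1+u)\mu$ and $t$, with averages taken over the box.
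Note that $\E(1+u)\mu=\E u+S$ lies between $1$ and $2S$.

We have $\E_xt\le q\le\E_x(1+u)\mu$ and
\[
\E_yt\le2f(1+u)Q1_{\{Q\le4\}}\le8(1+u)f=8\E_y(1+u)\mu.
\]
The same argument bounds $\E_zt$, which proves (2).

If the conditions on $Q$ and $Q'$ were omitted, the average of $t$ would be
\[
\E\,q1_{\{\Delta\ge S/2\}}\ge S-\zeta-2\Lambda^22^{-k}\ge0.9S
\]
by \eqref{eqn:massq} and \eqref{eqn:codegree}.
The condition $Q\le4$ lowers this by at most $2\E\,f(1+u)Q1_{\{Q>4\}}\le S/10$, by Lemma~\ref{lem:upper}, and likewise for $Q'$.
Hence $\E t\ge S/2$, which proves (3).

Let $\psi$ be a $(J\cup\{1\})$-test.
For fixed $y$, the function $hq\psi$ of $(x,z)$ is bounded by $R^2$, and it is $R^2$-rectangular if $2\notin J$.
For fixed $z$, the function $q\psi$ of $(x,y)$ is bounded by $R$, and it is $R$-rectangular if $3\notin J$.
Lemma~\ref{lem:discard} and its mirror image give
\[
\E\,t\psi\le2\E\,fhq\psi\le2\Lambda\E\,hq\psi+2\delta R^3\le2\Lambda^2\E\,q\psi+4\delta R^3.
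\]
Since $q\le\E_x(1+u)\mu$ and $4\delta R^3\le\delta^{1/2}$, this proves (4).
\end{proof}

The size of the box does not appear in Proposition~\ref{prop:piece}, so the pieces can be added without further loss.

\begin{corollary}
\label{cor:round}
Let $\mu$ be as in Proposition~\ref{prop:piece}, with $\E\mu=2$ and with all marginals bounded by $B$.
For each $j\in\{1,2,3\}$ there is a $(16B\Lambda^2,16\delta^{1/2},J\cup\{j\})$ dominated weight $\mu'$ with $\E\mu'=2$ and $\mu_i'\le64\mu_i$ for all $i$.
\end{corollary}
\begin{proof}
Permuting the coordinates, we may assume that $j=1$.
Apply Proposition~\ref{prop:piece}, subtract $\sigma$ from $\mu$, and repeat for as long as the remainder has average at least $1$.
The support shrinks at every step, so the process stops.
The subtracted weights have a sum that is at most $\mu$ and has average between $1$ and $2$.
Hence the sum $\bar\rho$ of the corresponding weights $\rho$ satisfies $\E\bar\rho\ge1/4$, $\bar\rho_i\le8\mu_i$ and
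\[
\E\,\bar\rho\psi\le2B\Lambda^2\E\psi+2\delta^{1/2}
\]
for every $(J\cup\{1\})$-test $\psi$.
Take $\mu'=2\bar\rho/\E\bar\rho$, which is at most $8\bar\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Put $B_0=\Lambda_0=2\Lambda$ and $\delta_0=2\exp(-C\log^5\Lambda)$, and define
\[
B_{s+1}=64B_s,\qquad \Lambda_{s+1}=16B_s\Lambda_s^2,\qquad \delta_{s+1}=16\delta_s^{1/2}.
\]
Then $B_s\le\Lambda_s$, and $\Lambda_1,\Lambda_2,\Lambda_3$ are constant multiples of $\Lambda^3,\Lambda^7,\Lambda^{15}$.
If $C$ is large enough then $\delta_s\le\exp(-C_0\log^5\Lambda_s)$ for $s\le3$.

The weight $2\mu$ is $(\Lambda_0,\delta_0,\emptyset)$ dominated and its marginals are at most $B_0$.
Applying Corollary~\ref{cor:round} with $j=1,2,3$ in turn produces a $(\Lambda_3,\delta_3,\{1,2,3\})$ dominated weight $\mu^*$ with $\E\mu^*=2$ and $\mu_i^*\le2\cdot64^3\mu_i$.
The function $\psi=\prod_i1_{\{\mu_i>0\}}$ is a $\{1,2,3\}$-test, and it equals $1$ on the support of $\mu^*$.
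Therefore $2\le\Lambda_3\E\psi+\delta_3$, and so $\E\psi\ge1/\Lambda_3$.
\end{proof}

\section{Uniform mixing}
\label{sec:mixing}

Quasirandomness enters our arguments only through the following consequence of Schur orthogonality.

\begin{lemma}[{\cite[Lemma 4]{Aus16}}]
\label{lem:schur}
Let $\pi$ be an orthogonal representation of a finite $D$-quasirandom group $G$ on a real Hilbert space, and let $P$ be the projection onto the invariant vectors.
For all vectors $v,w$ we have
\[
\E_g|\ip{v}{\pi^gw}-\ip{Pv}{Pw}|^2\le D^{-1}\|v\|^2\|w\|^2.
\]
\end{lemma}

We use a van der Corput induction, as in \cite{Aus16,Zor15}.
We run it along a small random product set, uniformly over all shifts of that set.
Centering the vectors at each step removes the need for a regularity lemma.

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
For $0\le j\le d$ put $\epsilon_j=8(\epsilon/8)^{2^{d-j}}$.
Then $\epsilon_j^2=8\epsilon_{j-1}$ and $D^{-1/2}\le\epsilon_0\le\dots\le\epsilon_d=\epsilon$.
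Let $m_j=\lceil1/\epsilon_{j-1}\rceil$.
Define random multisets by $H_0=\{1\}$ and
\[
H_j=\{a_ih:1\le i\le m_j,\ h\in H_{j-1}\},
\]
where $a_1,\dots,a_{m_j}$ are uniform in $G$ and independent of each other and of $H_{j-1}$.
Since $m_j\le8/\epsilon_{j-1}$, we have $|H_d|\le(8/\epsilon)^{2^{d+1}-2}$.
For $\phi:G\to\mathbb R$ consider the seminorm
\[
\|\phi\|_{(j)}=\E_{H_j}\max_{s\in G}\E_{h\in H_j}|\phi(hs)|.
\]
We claim that $\|\theta-\E\theta\|_{(j)}\le\epsilon_j$ for every correlation $\theta$ of order $j$.
Correlations of order $0$ are constant, so suppose that $j\ge1$ and that the claim holds for $j-1$.

Write $w_g=\prod_{i=1}^jf_i\circ(T_1^g\cdots T_i^g)$, $\bar w=\E_gw_g$ and $v_g=w_g-\bar w$.
Then $\theta(g)-\E\theta=\ip{f_0}{v_g}$ in $L^2$.
Put $\Gamma_{a,b}(g)=\ip{v_{ag}}{v_{bg}}$, which is bounded by $4$.
Choosing signs and applying the Cauchy--Schwarz inequality gives
\[
\big(\E_i|\ip{f_0}{v_{a_ig}}|\big)^2\le\E_{i,l}|\Gamma_{a_i,a_l}(g)|.
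\]
Take $g=hs$ with $h\in H_{j-1}$.
Using Jensen's inequality and separating the terms with $i=l$, we obtain
\begin{equation}
\label{eqn:vdc}
\|\theta-\E\theta\|_{(j)}^2\le\frac4{m_j}+\E_{a,b\in G}\|\Gamma_{a,b}\|_{(j-1)}.
\end{equation}

Let $\theta_{a,b}(g)=\ip{w_{ag}}{w_{bg}}$ and
$\tilde f_i=(f_i\circ T_1^a\cdots T_i^a)(f_i\circ T_1^b\cdots T_i^b)$.
Since $T_1^g$ preserves the measure and the actions commute,
\[
\theta_{a,b}(g)=\int\tilde f_1\prod_{i=2}^j\tilde f_i\circ(T_2^g\cdots T_i^g),
\]
which is a correlation of order $j-1$.
Moreover
\[
\Gamma_{a,b}=\theta_{a,b}-\E_{b'}\theta_{a,b'}-\E_{a'}\theta_{a',b}+\|\bar w\|^2,
\]
so $\|\Gamma_{a,b}\|_{(j-1)}\le3\epsilon_{j-1}+|\E\Gamma_{a,b}|$.
Now $\E\Gamma_{a,b}=\E_g\ip{v_g}{v_{ba^{-1}g}}$ is a matrix coefficient of the translation representation on $L^2$-valued functions on $G$.
The function $g\mapsto v_g$ has mean zero and norm at most $1$, so Lemma~\ref{lem:schur} gives $\E_{a,b}|\E\Gamma_{a,b}|\le D^{-1/2}$.
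The right-hand side of \eqref{eqn:vdc} is therefore at most $8\epsilon_{j-1}=\epsilon_j^2$, which proves the claim.

Each member of $H_d$ is uniformly distributed, so taking $s=1$ gives $\E|\theta-\E\theta|\le\epsilon$.
Let $E=\{g:|\theta(g)-\E\theta|\le\epsilon\}$.
For some value of $H_d$ the maximum over $s$ is at most $\epsilon$.
Then every shift $H_ds$ meets $E$, which means that $G=H_d^{-1}E$.
Finally, composing the integrand with $T_1^g\cdots T_d^g$ shows that $g\mapsto\theta(g^{-1})$ is a correlation for the actions $T_d,\dots,T_1$.
Applying the result to this correlation gives the covering by right shifts.
\end{proof}

\section{Combinatorial results}
\label{sec:combinatorics}

We use the standard encoding of triangles by a tripartite graph (see \cite{Sol13,BT14}), in the coordinates of \cite{Zor15}.
Let $A\subset G\times G$ have density $\alpha_0\ge\alpha$, and take $X=Y=Z=G$.
Put
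\[
P_1(y,z)=(z^{-1},(yz)^{-1}),\qquad P_2(x,z)=(z^{-1},x),\qquad P_3(x,y)=(xy,x),
\]
and $F_i=1_A\circ P_i$.
If $g=xyz$ then $P_2=(1,g)P_1$ and $P_3=(g,g)P_1$.
The map $(x,y,z)\mapsto(g,P_1)$ is a bijection, so
\begin{equation}
\label{eqn:encoding}
\E\tau_A=\E\,F_1F_2F_3.
\end{equation}
Let $\nu=|G|1_{\{xyz=1\}}$ and $\mu=\nu F_1/\alpha_0$.
The three points $P_i$ coincide when $xyz=1$, so $\E\mu=1$ and $\mu_i=F_i/\alpha_0$.
For an $\emptyset$-test $\psi=a(x)b(y)c(z)$ we have $\E\,\nu\psi=\E_xa(x)\E_yb(y)c((xy)^{-1})$.
Lemma~\ref{lem:schur}, applied to the regular representation, therefore gives Gowers's estimate
\begin{equation}
\label{eqn:gowers}
|\E(\nu-1)\psi|\le D^{-1/2}.
\end{equation}
Note also that $\tau_A$ is a correlation of order $2$.
When $D\ge8^8$, Theorem~\ref{thm:mixing} gives
\begin{equation}
\label{eqn:deviation}
\E|\tau_A-\E\tau_A|\le8D^{-1/8}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
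By \eqref{eqn:encoding}, \eqref{eqn:gowers} and Proposition~\ref{prop:fourth},
\[
\E\tau_A\ge\alpha_0^4-D^{-1/2}e^{15/\alpha_0^3}>\alpha^4-\epsilon/2.
\]
Thus \eqref{eqn:popular} contains every $g$ with $|\tau_A(g)-\E\tau_A|\le\epsilon/2$.
These $g$ form a $(16/\epsilon)^6$-syndetic set by Theorem~\ref{thm:mixing}.
The bound on their density follows from \eqref{eqn:deviation} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:gowers}, every box $B$ satisfies $\E\,\mu1_B\le\alpha^{-1}\Prob(B)+\alpha^{-1}D^{-1/2}$.
If $C$ is large enough then Theorem~\ref{thm:removal} applies with $\Lambda=2/\alpha$.
Together with \eqref{eqn:encoding} it gives $\E\tau_A\ge2c\alpha^{15}$ for an absolute constant $c>0$.
Hence $\tau_A(g)\ge c\alpha^{15}$ whenever $|\tau_A(g)-\E\tau_A|\le c\alpha^{15}$.
Increasing $C$ if necessary, Theorem~\ref{thm:mixing} shows that these $g$ form an $(8/c)^6\alpha^{-90}$-syndetic set.
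By \eqref{eqn:deviation} the other $g$ have density at most $8D^{-1/8}/(c\alpha^{15})\le D^{-1/9}$.
\end{proof}

The alternating groups, whose quasirandomness tends to infinity, show that the number of shifts in both theorems must grow at least like a power.

\begin{proposition}
\label{prop:lower}
Let $m\ge2$, let $N\ge3m$ be a multiple of $m$, and let $G$ be the alternating group on $\{1,\dots,N\}$.
There is a set $A\subset G\times G$ of density $1/m$ such that at least $m$ right shifts of $\{g:\tau_A(g)>0\}$ are needed to cover $G$.
\end{proposition}
\begin{proof}
Choose $U\subset\{1,\dots,N\}$ of size $N/m$ and let $A=\{(x,y):y(1)\in U\}$.
Then $\tau_A(g)=0$ whenever $gU\cap U=\emptyset$.
Given $s_1,\dots,s_{m-1}\in G$, the union of the sets $s_i^{-1}U$ has at most $N-|U|$ elements, so some permutation $s$ maps it into the complement of $U$.
Following $s$ by a transposition within $U$ if necessary, we may assume that $s\in G$.
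Then $\tau_A(ss_i^{-1})=0$ for all $i$, so none of the shifts by $s_1,\dots,s_{m-1}$ contains $s$.
\end{proof}

With $\alpha=1/m$ and $\epsilon=\alpha^4$, the set in Proposition~\ref{prop:lower} is \eqref{eqn:popular}, and $m=\epsilon^{-1/4}$.

\appendix
\section{Spectral positivity}

The following is a version of the positivity argument of \cite{KM23,KLM24}, with the constants needed in Section~\ref{sec:sifting}.

\begin{lemma}
\label{lem:positivity}
Let $k\ge2$ be even and let $n=100(k+1)$.
Let $u$ be a unit vector in a real inner product space, and let $(f_z)$ and $(h_y)$ be finite families of vectors.
Suppose that $\ip{f_z}{u}\ge0.99$ for all $z$, that $\E_{z,z'}\ip{f_z}{f_{z'}}^n\le1.01^n$, and that $(h_y)$ satisfies the same two conditions.
Then $\Prob(\ip{h_y}{f_z}<1/2)\le2^{-k}$.
\end{lemma}
\begin{proof}
Consider the random variables $m=\ip{f_z}{f_{z'}}$ and $M=\ip{f_z-u}{f_{z'}-u}$.
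We have $M\le m-0.98$, so the positive part of $M$ satisfies $M_+\le0.07+m1_{\{m>1.05\}}$.
Since $n$ is even,
\[
\E\,m^{k+1}1_{\{m>1.05\}}\le1.05^{k+1}(1.01/1.05)^n\le0.03^{k+1}.
\]
Hence $\|M_+\|_{k+1}\le0.1$.
Every moment $\E M^j=\|\E_z(f_z-u)^{\otimes j}\|^2$ is non-negative.
As $k+1$ is odd, this gives $\E|M|^{k+1}\le2\E M_+^{k+1}$, and therefore $\|M\|_k\le0.2$.
The same reasoning applies to $(h_y)$.
By the Cauchy--Schwarz inequality,
\[
\E_{y,z}\ip{h_y-u}{f_z-u}^k=\ip{\E_y(h_y-u)^{\otimes k}}{\E_z(f_z-u)^{\otimes k}}\le0.2^k.
\]
If $\ip{h_y}{f_z}<1/2$ then $\ip{h_y-u}{f_z-u}<-0.4$, so Markov's inequality completes the proof.
\end{proof}

\end{document}
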